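\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Fb}{\overline{F}}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE BLOW-UP THEOREM FOR RAPIDLY}
\centerline{\bf FORMING SINGULARITIES OF THE YANG-MILLS FLOW}

\bigskip
\noindent
{\it Mathematics Subject Classification: 53E99, 58E15, 35B44}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

On a compact Riemannian manifold, smooth solutions of the Yang-Mills flow
exist for all time in dimensions two and three (R{\aa}de \cite{ra}) and in
dimension four (Waldron \cite{wa}). In higher dimensions they can become
singular (Naito \cite{na}). Weinkove \cite{we}, adapting work of Grayson and
Hamilton \cite{gh} on the harmonic map flow, proved that the blow-ups of a
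rapidly forming singularity subconverge to a non-flat homothetically
shrinking soliton. Such solitons exist in dimensions five to nine
\cite{ga,we}.

Weinkove's proof uses Hamilton's monotonicity formula \cite{ha} (which rests
on the matrix Harnack estimate for the heat equation), Uhlenbeck's Coulomb
gauges \cite{u2} with a patching argument from \cite{dk}, Holmgren's
uniqueness theorem, and an $\epsilon$-regularity theorem whose proof is
referred to \cite{gh}. The later accounts \cite{cz,ks1} draw on that proof,
and the work on general singularities in \cite{ks2,cch} also relies on Coulomb
gauges and $\epsilon$-regularity. We give a proof which uses none of these
tools. It needs only the maximum principle, the divergence theorem and the
Arzel\`a-Ascoli theorem.

The main new step is the proof that the limit is not flat. We apply the
minimum principle to the sum of the curvature scale $(1+|F|^2)^{-1/4}$ and the
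parabolic distance to the singular point. This finds curvature of size
$(T-t)^{-1}$ within distance $O(\sqrt{T-t})$ of that point at every late time
$t$, and it replaces $\epsilon$-regularity. The argument localizes the familiar
lower bound for the blow-up rate of $\sup|F|$. Non-degeneracy results of this
kind have been proved by other methods for semilinear heat equations
\cite{gk,ms,fii} and for the Ricci flow \cite{emt}. The closest in spirit that
we know is the continuity of the regularity scale in Buzano and Di Matteo
\cite{bd}. We have not found the present argument in the literature.

The other steps are economical forms of known ideas. The derivative estimates
use the method of Bernstein and Shi \cite{sh}, as in \cite{we}. Compactness is
obtained in the classical radial gauge (see \cite{u1}), which \cite{we} uses
only for the limit. The soliton equation comes from the identity behind the
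monotonicity formulas of \cite{cs,ha,na,ht}, which follow Struwe \cite{st}. We
use it with an explicit Gaussian on one ball, where the curvature hypothesis
makes all the error terms bounded.

\bigbreak

We now fix notation. Let $(M,g)$ be a Riemannian manifold of dimension $n$, and
let $E$ be a Euclidean vector bundle over $M$ with compact structure group $G$
acting by isometries. A connection $A$ has covariant derivative $D$ and
curvature $F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j]$. The Yang-Mills flow is
$$\partial_tA_j=g^{pq}D_pF_{qj}.$$
A gauge transformation acts by $s\cdot A=sAs^{-1}-(ds)s^{-1}$. All our gauge
transformations are independent of $t$, so they take solutions to solutions.
A \emph{homothetically shrinking soliton} is a solution on
$\R^n\times(-\infty,0)$ with
$$A_j(x,t)=\lambda A_j(\lambda x,\lambda^2t)\qquad\text{for all }\lambda>0.$$

A smooth solution on $M\times[0,T)$ has a \emph{singularity} at $X\in M$ if
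there is no neighbourhood of $X$ over which it extends smoothly to $t=T$. We
trivialize $E$ near $X$ and use normal coordinates $x$ centred at $X$, so that
$|x|$ is the distance from $X$. We write $B_R$ for the closed ball
$\{|x|\le R\}$.

\bigskip
\noindent
{\bf Main Theorem.} {\it Let $A$ be a smooth solution of the Yang-Mills flow on
$M\times[0,T)$ with a singularity at $X$. Assume that
\begin{equation}\label{typeI}
(T-t)|F|\le C
\end{equation}
on $U\times[0,T)$ for some neighbourhood $U$ of $X$. Given any positive numbers
$\lambda_i\to0$, set
$$A_p(i)(x,t)=\lambda_iA_p(\lambda_ix,T+\lambda_i^2t).$$
Then there are gauge transformations $s(i)$, defined on balls which exhaust
$\R^n$, such that a subsequence of $s(i)\cdot A(i)$ converges in $C^\infty$ on
compact subsets of $\R^n\times(-\infty,0)$ to a homothetically shrinking soliton
$\Ab$ with non-zero curvature.}
\bigskip

The theorem of \cite{we} is the case in which $M$ is compact and $U=M$.

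In section 2 we estimate the derivatives of the curvature and of the
connection. In section 3 we prove the lower bound for the curvature and a
weighted integral estimate, and then take the limit.

Throughout, $A$ is as in the theorem unless stated otherwise, and $r>0$ is
small enough that the coordinates, the trivialization and (\ref{typeI}) are
valid on $B_{2r}$. We put
$$\tau=T-t,\qquad \Box=\partial_t-\triangle .$$
Constants $C$ may depend on the solution and on the order of differentiation,
but not on $x$, $t$ or the index $i$ of the blow-up.

\section{Estimates on derivatives of the curvature}

In covariant calculations we sum repeated indices in an orthonormal frame. We
write $\mathrm{Rm}$ for the curvature of $g$, and $*$ for a bilinear contraction.
The flow equation and the Bianchi identity give
\begin{equation}\label{basic}
\partial_tF_{ij}=D_i\partial_tA_j-D_j\partial_tA_i,\qquad
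D_pF_{ij}=D_iF_{pj}-D_jF_{pi}.
\end{equation}
Commuting derivatives, we obtain $\Box F=(F+\mathrm{Rm})*F$. For any
endomorphism-valued tensor $H$ we have
$\Box DH=D\Box H+(F+\mathrm{Rm})*DH+(DF+D\mathrm{Rm})*H$. Hence, by induction,
\begin{equation}\label{evol}
\Box D^lF=\sum_{j=0}^l(D^jF+D^j\mathrm{Rm})*D^{l-j}F .
\end{equation}

\begin{lemma}\label{shi}
Let $\eta\ge0$ be a smooth function on $M$ supported in $B_{2r}$, and let $\psi$
be either $\eta$ or $\eta\sqrt\tau$. If $\psi^2|F|$ is bounded on
$M\times[0,T)$, then so is $\psi^{k+2}|D^kF|$ for every $k$.
\end{lemma}

\begin{proof}
In both cases $\psi$, $|\nabla\psi|$ and $\psi\Box\psi$ are bounded. Put
$u_l=\psi^{2l+4}|D^lF|^2$. By (\ref{evol}),
$$\psi^2\Box u_l\le-2u_{l+1}+C\sqrt{u_lu_{l+1}}+Cu_l
+C\sum_{j=0}^l(1+\sqrt{u_j})\sqrt{u_{l-j}u_l},$$
where the second and third terms on the right come from the derivatives of
$\psi$. Suppose that $u_0,\dots,u_{k-1}$ are bounded, with $k\ge1$. For $l\le k$
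the sum is then at most $C(1+u_l)$, and therefore
$$\psi^2\Box u_k\le N(1+u_k),\qquad \psi^2\Box u_{k-1}\le-u_k+C$$
for some constant $N>0$. So $w=u_k+(N+1)u_{k-1}$ satisfies
$\psi^2\Box w\le C-w$. For $t_1<T$, a maximum of $w$ on $M\times[0,t_1]$ occurs
either at $t=0$ or at a point where $\Box w\ge0$, and in the latter case
$w\le C$. Thus $u_k$ is bounded.
\end{proof}

Taking $\psi=\eta\sqrt\tau$ with $\eta=1$ on $B_r$, we deduce from (\ref{typeI})
that
\begin{equation}\label{deriv}
|D^kF|\le C_k\,\tau^{-1-k/2}\qquad\text{on }B_r\times[0,T).
\end{equation}

A connection on $B_R$ is in \emph{radial gauge} if $x^pA_p=0$. Any connection
can be put in this gauge: if $s^{-1}$ is parallel transport along the rays from
the origin, then $s$ is smooth and $x^p\partial_ps=s\,x^pA_p$, so
$x^p(s\cdot A)_p=0$. Differentiating $x^pA_p=0$ shows that in radial gauge
\begin{equation}\label{radial}
x^pF_{pj}=A_j+x^p\partial_pA_j .
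\end{equation}

\begin{lemma}\label{gauge}
Let $A$ be any smooth solution of the flow on $B_R\times I$ for a metric $g$,
where $I$ is a bounded interval, and let $A(t_0)$ be in radial gauge for some
$t_0\in I$. If every $|D^kF|$ is bounded, then so is every partial derivative of
$A$ in $x$ and $t$. The bounds depend only on $R$, the length of $I$, the bounds
for the $|D^kF|$, and the $C^m$ norms of $g$ and $g^{-1}$.
\end{lemma}

\begin{proof}
Integrating (\ref{radial}) along rays and the flow equation in time gives
\begin{equation}\label{formula}
A_j(x,t)=\int_0^1\sigma x^pF_{pj}(\sigma x,t_0)\,d\sigma
+\int_{t_0}^tg^{pq}D_pF_{qj}(x,t')\,dt'.
\end{equation}
Suppose that all the $D^kF$ are bounded in $C^m(B_R)$, uniformly in $t$, as is
the case for $m=0$. By (\ref{formula}), so is $A$. If $\Gamma$ denotes the
Christoffel symbols, then
$$\partial(D^kF)=D^{k+1}F+(A+\Gamma)*D^kF,$$
so all the $D^kF$ are bounded in $C^{m+1}(B_R)$. By induction, all spatial
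derivatives of $A$ are bounded. The flow equation expresses the remaining
derivatives in terms of these.
\end{proof}

\begin{corollary}\label{unbounded}
There are points $(x_m,t_m)\to(X,T)$ with $|F|(x_m,t_m)\to\infty$.
\end{corollary}

\begin{proof}
Otherwise $|F|$ is bounded near $X$, uniformly for $0\le t<T$. Lemma \ref{shi}
with $\psi=\eta$ then bounds every $|D^kF|$ on $B_\delta\times[0,T)$ for some
$\delta>0$. Choose $s$ so that $s\cdot A(0)$ is in radial gauge. By Lemma
\ref{gauge}, $s\cdot A$ extends smoothly to $B_\delta\times[0,T]$. Hence so does
$A$, a contradiction.
\end{proof}

\section{Formation of singularities}

We first show that the curvature is large on the parabolic scale around $X$.

\begin{lemma}\label{lower}
There is a constant $b>0$ such that for every $t_0\in[0,T)$ with
$b\sqrt{T-t_0}<r$,
$$\max_{|x|\le b\sqrt{T-t_0}}\big(1+|F|^2\big)(x,t_0)\ge\frac{1}{b^4(T-t_0)^2}.$$
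\end{lemma}

\begin{proof}
On $B_r\times[0,T)$ consider the smooth functions
$$z=(1+|F|^2)^{-1/4},\qquad\rho=\sqrt{|x|^2+\tau},\qquad v=z+\rho-b\sqrt\tau .$$
By (\ref{evol}) with $l=0$,
$$-4z^{-5}\Box z-20z^{-6}|\nabla z|^2=\Box|F|^2\le C(|F|^3+|F|^2)\le Cz^{-6}.$$
The hypothesis (\ref{typeI}) gives $1/z\le C/\sqrt\tau$, and so
$$\Box z\ge-\frac{C+5|\nabla z|^2}{z}\ge-\frac{C(1+|\nabla z|^2)}{\sqrt\tau}.$$
Also $|\nabla\rho|\le1$ and
$\Box\rho\ge-(1+\triangle|x|^2)/(2\rho)\ge-C/\sqrt\tau$. At a point where
$\nabla v=0$ we have $|\nabla z|=|\nabla\rho|\le1$, and therefore
$$\Box v\ge\frac{b/2-C}{\sqrt\tau}$$
with $C$ independent of $b$. Fix $b>2C$. Then for $t_0<t_1<T$ the minimum of $v$
on $B_r\times[t_0,t_1]$ is attained where $t=t_0$ or $|x|=r$.

Where $|x|=r$ we have $v\ge r-b\sqrt{T-t_0}>0$. So if $v(\cdot,t_0)$ were positive
on $B_r$, then $v$ would have a positive lower bound on $B_r\times[t_0,T)$. But
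$v\to0$ along the sequence of Corollary \ref{unbounded}. Hence
$z+\rho\le b\sqrt{T-t_0}$ at some point $(x,t_0)$. At this point both $|x|$ and
$z$ are at most $b\sqrt{T-t_0}$, which proves the lemma.
\end{proof}

Next we measure how far $A$ is from being a soliton. Define
$$\Phi=\tau^{2-n/2}e^{-|x|^2/4\tau},\qquad
Y=-\nabla\log\Phi=\frac{x^p\partial_p}{2\tau},\qquad
S_j=\partial_tA_j-Y_pF_{pj}.$$
The formula for $Y$ is the Gauss lemma. The flow equation says that
$D_i(\Phi F_{ij})=\Phi S_j$.

\begin{lemma}\label{mono}
$\displaystyle\int_0^T\!\!\int_{B_r}|S|^2\,\Phi\,dV\,dt<\infty$.
\end{lemma}

\begin{proof}
Let $f=\frac14\langle F_{ij},F_{ij}\rangle$. By (\ref{basic}),
$\partial_tf=\langle F_{ij},D_i\partial_tA_j\rangle$ and
$\nabla_pf=\langle F_{ij},D_iF_{pj}\rangle$. Hence
\begin{align*}
\nabla_i\langle\Phi F_{ij},S_j\rangle
&=\Phi\big(|S|^2+\partial_tf-Y_p\nabla_pf-\nabla_iY_p\langle F_{ij},F_{pj}\rangle\big),\\
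\nabla_i(\Phi fY_i)&=\Phi\big(Y_p\nabla_pf+f\operatorname{div}Y-f|Y|^2\big).
\end{align*}
Add these, and use $\partial_t\Phi=\Phi\big(\frac{n-4}{2\tau}-|Y|^2\big)$. With
$J_i=\Phi\big(\langle F_{ij},S_j\rangle+fY_i\big)$, the result is
$$\operatorname{div}J=\Phi|S|^2+\partial_t(\Phi f)
+\Phi\Big[f\operatorname{div}Y-\nabla_iY_p\langle F_{ij},F_{pj}\rangle
-\frac{n-4}{2\tau}f\Big].$$
Since $\nabla^2|x|^2=2g+O(|x|^2)$, we have
$2\tau\nabla_iY_p=\delta_{ip}+O(|x|^2)$. The contributions of $\delta_{ip}$ cancel
the last term in the bracket, which is therefore $O(|x|^2f/\tau)$. By
(\ref{typeI}), the integral over $B_r$ of $\Phi$ times the bracket is at most
$$C\int_{\R^n}\frac{|x|^2}{\tau}\,\tau^{-n/2}e^{-|x|^2/4\tau}\,dx\le C$$
in absolute value. On $\partial B_r$, (\ref{deriv}) gives
$|J|\le C\tau^{-1-n/2}e^{-r^2/4\tau}\le C$. By the divergence theorem,
$$\frac{d}{dt}\int_{B_r}\Phi f\,dV+\int_{B_r}|S|^2\Phi\,dV\le C .$$
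Integrate in $t$ and use $f\ge0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The blow-up $A(i)$ solves the flow on $B_{r/\lambda_i}\times[-T/\lambda_i^2,0)$ for
the metric $g_{pq}(\lambda_ix)$. These metrics converge to the Euclidean metric
in $C^\infty$ on compact sets, and norms of rescaled quantities are taken with
respect to them. By (\ref{deriv}), the curvature $F(i)$ of $A(i)$ satisfies
$|D^kF(i)|\le C_k|t|^{-1-k/2}$.

For large $i$, let $s(i)$ put $A(i)$ in radial gauge on $B_{r/\lambda_i}$ at time
$-1$. For each $R>1$, Lemma \ref{gauge} bounds all derivatives of
$s(i)\cdot A(i)$ on $K_R=B_R\times[-R,-1/R]$, uniformly for large $i$. By the
Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence converges in
$C^\infty$ on compact sets to a solution $\Ab$ on $\R^n\times(-\infty,0)$. This
solution is in radial gauge at time $-1$. Let $\Fb$ be its curvature.

Lemma \ref{lower} with $t_0=T-\lambda_i^2$ gives
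$\max_{B_b}|F(i)|^2(\cdot,-1)\ge b^{-4}-\lambda_i^4$ for large $i$. Hence
$$\max_{B_b}|\Fb|(\cdot,-1)\ge b^{-2},$$
and $\Ab$ has non-zero curvature.

It remains to prove the dilation condition. The measure $|S|^2\Phi\,dV\,dt$ is
gauge invariant. It is also invariant under the rescaling, since $|S|^2$, $\Phi$
and $dV\,dt$ scale by $\lambda^{-6}$, $\lambda^{4-n}$ and $\lambda^{n+2}$. So for
each $R>1$, Lemma \ref{mono} gives
\begin{multline*}
\int_{K_R}\Big|\partial_t\Ab_j+\frac{x^p}{2t}\Fb_{pj}\Big|^2\,
|t|^{2-n/2}e^{|x|^2/4t}\,dx\,dt\\
\le\lim_{i\to\infty}\int_{T-R\lambda_i^2}^T\int_{B_r}|S|^2\Phi\,dV\,dt=0 .
\end{multline*}
Thus $2t\,\partial_t\Ab_j+x^p\Fb_{pj}=0$ everywhere. Contracting with $x^j$ gives
$\partial_t(x^j\Ab_j)=0$, so $\Ab$ is in radial gauge at all times. By
(\ref{radial}), for every $\lambda>0$,
$$\frac{d}{d\lambda}\Big(\lambda\Ab_j(\lambda x,\lambda^2t)\Big)
=\big(\Ab_j+x^p\partial_p\Ab_j+2t\,\partial_t\Ab_j\big)\Big|_{(\lambda x,\lambda^2t)}=0 .$$
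Therefore $\lambda\Ab_j(\lambda x,\lambda^2t)=\Ab_j(x,t)$, and $\Ab$ is a
homothetically shrinking soliton.
\end{proof}

\end{document}
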